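\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A Second Series of Fano Manifolds with Torsion in the Third Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
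For every $k\ge2$ we construct a Fano manifold of dimension $2k$ and Picard rank one with $H^3(X,\Z)=\Z/2$ whose anticanonical degree is the $k$-th Catalan number. It is not deformation equivalent to the example of Ottem and Rennemo. If we allow singular points of type $\frac12(1,\dots,1)$, the construction works in every dimension at least three. A count of roots of unity shows that, numerically, these two series exhaust the Fano complete intersections contained in the free locus of a weighted cone over a double symmetric rank locus of rank at least three.
\end{abstract}
\maketitle

\section{Introduction}
The torsion subgroup of $H^3(X,\Z)$ is a stable birational invariant of smooth complex projective varieties. Artin and Mumford \cite{AM} used it to exhibit a unirational threefold which is not rational. For a Fano manifold it coincides with the Brauer group. Since it is topological, when it is nonzero it rules out stable rationality for every member of a smooth family.

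Fano manifolds with this property are hard to find. There are none up to dimension three, and Beauville asked whether there are any at all. Ottem and Rennemo \cite{OR} answered his question with one family of Picard rank one in each even dimension $\ge4$; see also Koll\'ar \cite{Ko}. Their varieties are linear sections of the double cover of the locus of symmetric matrices of rank at most four, studied by Hosono and Takagi \cite{HT}. They also show that linear sections in higher even rank never give Fano manifolds. To our knowledge, no other Fano manifold of Picard rank one with torsion in $H^3$ has been found.

This paper settles the question of whether there are others. We show that there is a second series, which comes from matrices of rank three and is only visible in a weighted projective space.\\

\noindent\emph{A new series.} The variety $X$ below is the quotient by $\SO(3)$ of an intersection of $2k+3$ invariant quadrics in the projective space of $(\C^3)^{k+2}\oplus\C^{k+1}$. We refer to Theorem \ref{thm:main} for the complete statement.

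\medskip
\noindent\textbf{Theorem (Fano manifolds of Catalan degree).}
\emph{For every $k\ge2$ there is a Fano manifold $X$ of dimension $2k$ with}
$$\Pic X=\Z K_X,\qquad H^3(X,\Z)=\Z/2,\qquad h^0(-K_X)=k+1,\qquad (-K_X)^{2k}=\frac1{k+1}\binom{2k}{k}.$$
\emph{It is not deformation equivalent to any of the Fano manifolds with torsion constructed in \cite{OR}.}
\medskip

In particular there is a Fano fourfold of degree two with nontrivial Brauer group; the fourfold of \cite{OR} has degree ten. With one equation fewer, finitely many quotient singularities appear and odd dimensions become available.

\medskip
\noindent\textbf{Theorem (Fano orbifolds in every dimension).}
\emph{For every $d\ge3$ there is a Fano variety $X$ of dimension $d$ with $\Cl X=\Z$ and only singularities of type $\frac12(1,\dots,1)$, whose resolution $\widetilde X$ satisfies $\Tors H^3(\widetilde X,\Z)=\Z/2$.}

\begin{rmk}
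We detect torsion by comparing $X$ with a classifying space through the Lefschetz theorem of Goresky and MacPherson. This is the method of \cite{OR}. For $k=2$ our variety is a double cover of a symmetric determinantal octic in $\P(1,1,1,2,2,2)$. Its anticanonical divisors are, as far as we can tell, the Calabi--Yau threefolds with $h^{2,1}=23$ which Hori and Knapp \cite{HK} found as a phase of a gauged linear sigma model.
\end{rmk}

\noindent\emph{There is no third series of this kind.} One may vary the rank of the matrices and the common weight of their entries, add variables of any weights, and impose equations of any degrees. We classify the outcome in Theorem \ref{thm:class}.

\medskip
\noindent\textbf{Theorem (classification).}
\emph{Let $X$ be a Fano complete intersection satisfying conditions \textup{(i)} and \textup{(ii)} of \S2 in a weighted cone over a double symmetric rank locus of rank at least three. Then $\dim X$ is even, and $X$ has the anticanonical Hilbert series of a member of one of the two series.}
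\medskip

The proof compares, for each root of unity, the number of variables and the number of equations which it fixes, and sums over all roots of unity. This bookkeeping is that of Chiodo--Ruan \cite{CR} and, for complete intersections, Chiodo--Nagel \cite[\S5]{CN}.

We do not decide whether a Fano manifold can have odd torsion in $H^3$, nor whether there is a smooth example of Picard rank one in odd dimension. The classification shows that the latter cannot be found among the complete intersections considered here.\\

\noindent\emph{Structure of the paper.} Notation is fixed in \S2. The varieties are constructed in \S3 and their cohomology is computed in \S4. The classification occupies \S5.

\section{Setup}
We work over $\C$. Fix integers $3\le r<a$, a positive integer $m$ such that $rm$ is even, and positive weights $w_1,\dots,w_s$, with $s\ge0$. Let $Q=\C^r$ carry the standard symmetric form $\langle\, ,\rangle$, and set
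$$V=Q^a\oplus\C^s .$$
We write the points of $V$ as $(v,z)=(v_1,\dots,v_a,z_1,\dots,z_s)$ and denote by $A=A(v)$ the Gram matrix $(\langle v_i,v_j\rangle)$. The group
$$\Gamma=\bigl\{(g,\la)\in\GL(Q)\times\C^\times \bigm| \langle gx,gy\rangle=\la^m\langle x,y\rangle\text{ for all }x,y,\quad \det g=\la^{rm/2}\bigr\}$$
is an extension of $\C^\times$ by $G=\SO(Q)$; hence it is connected and reductive. It acts on $V$ by $v_i\mapsto gv_i$ and $z_j\mapsto\la^{w_j}z_j$. The ring $S=\C[V]^G$ is graded by the action of $\Gamma/G=\C^\times$, and it is Cohen--Macaulay by \cite{HR}.

By the first fundamental theorem \cite{We}, $S$ is generated by the $z_j$, the entries of $A$ and the maximal minors of $v$. Their degrees are $w_j$, $m$ and $rm/2$. The product of two maximal minors of $v$ is an $r\times r$ minor of $A$. Therefore
\begin{equation}\label{eq:cover}
\Spec S\longrightarrow\{A\text{ symmetric}\mid \rk A\le r\}\times\C^s
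\end{equation}
is finite of degree two, and it is bijective over $\{\rk A<r\}$. We call $P=\Proj S$ a weighted cone over the double symmetric rank locus. It is the good quotient by $\Gamma$ of the complement of
$$\Ncal=\{A=0,\ z=0\}\subset V.$$
We recall that the symmetric $a\times a$ matrices of rank at most $\rho\le a$ form an affine variety of dimension
$$\sigma(\rho)=\rho a-\binom\rho2 .$$

Let $W_1,\dots,W_c\in S$ be homogeneous of positive degrees $d_1,\dots,d_c$. We set
$$U_W=\{W_1=\dots=W_c=0\}\setminus\Ncal\ \subset V,\qquad R=S/(W_1,\dots,W_c),\qquad X_W=\Proj R,$$
so that $X_W$ is the good quotient of $U_W$ by $\Gamma$. We consider the conditions
\begin{enumerate}
\item[(i)] $dW_1,\dots,dW_c$ are linearly independent at every point of $U_W$;
\item[(ii)] every point of $U_W$ has trivial stabiliser in $\Gamma$.
\end{enumerate}
Let $\Ocal(n)$ be the sheaf on $X_W$ of functions $f$ satisfying $f((g,\la)\cdot x)=\la^nf(x)$. Finally, put
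\begin{equation}\label{eq:iota}
d=\sigma(r)+s-c-1,\qquad \iota=\frac{ram}2+\sum_jw_j-\sum_id_i .
\end{equation}

\begin{lemma}\label{lem:free}
Let $X^\circ\subset X_W$ be a nonempty open subset, and assume that \textup{(i)} and \textup{(ii)} hold on its preimage $U^\circ\subset U_W$. Then $U^\circ\to X^\circ$ is a principal $\Gamma$-bundle, $X^\circ$ is smooth of dimension $d$, the sheaf $\Ocal(1)$ is invertible on $X^\circ$, and $K_{X^\circ}=\Ocal(-\iota)$.
\end{lemma}
\begin{proof}
All orbits in $U^\circ$ have the same dimension, so they are closed in the fibres of the quotient map. Luna's slice theorem \cite{Lu} shows that this map is a principal bundle. The base is smooth of dimension $ra+s-c-\binom r2-1=d$. Its anticanonical bundle is associated with the determinant of $V$, divided by the characters $\la^{d_i}$ of the equations and by the determinant of the adjoint representation. The latter is trivial, and $(g,\la)$ acts on $\det V$ by $\la^{ram/2+\sum w_j}$.
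\end{proof}

\begin{rmk}\label{rmk:hilbert}
Assume that $X_W$ has dimension $d\ge1$. Then the $W_i$ form a regular sequence in $S$, and $R$ is Cohen--Macaulay of dimension at least two. Thus $R_n=H^0(X_W,\Ocal(n))$, and the Hilbert series of $R$ is that of $\C[Q^a]^G$ multiplied by
$$\Pi(t)=\frac{\prod_i(1-t^{d_i})}{\prod_j(1-t^{w_j})}.$$
\end{rmk}

\begin{rmk}\label{rmk:OR}
The manifolds of \cite{OR} are obtained for $r=4$, $m=1$, $s=0$, $a\ge5$, and $2a-1$ general equations of degree one. They have dimension $2a-6$. Their anticanonical bundle is the pullback of the hyperplane bundle by a finite morphism to a projective space. In particular they satisfy $h^0(-K)\ge\dim+1$.
\end{rmk}

\section{The quotients of rank three}
In this section and the next one we take $r=3$, $m=2$, all $w_j=1$ and all $d_i=2$. The map $(g,\la)\mapsto(\la^{-1}g,\la)$ identifies $\Gamma$ with $\SO(3,\C)\times\C^\times$. We assume
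\begin{equation}\label{eq:range}
a\ge4,\qquad c\in\{2a-2,\,2a-1\},\qquad 1\le s\le c-a,\qquad d\ge3,
\end{equation}
and we let $W_1,\dots,W_c$ be general elements of $S_2$. In other words, $W_i$ is the sum of a general linear form in $A$ and a general quadratic form in $z$. We write $X=X_W$. Formula \eqref{eq:iota} becomes
\begin{equation}\label{eq:num}
d=3a+s-c-4\le 2a-4,\qquad \iota=3a+s-2c .
\end{equation}

The elements of $S_2$ have no common zero outside $\Ncal$. So they define a finite morphism
$$\varphi\colon P\to\P(S_2^\vee),$$
and $X$ is the preimage of a general linear subspace of codimension $c$. Consider the closed subsets
$$B_1=\{\rk A\le1\},\qquad B_2=\{\rk A\le2,\ z=0\}$$
of $P$. By \eqref{eq:cover} we have
\begin{equation}\label{eq:dimB}
\dim B_1=a+s-1,\qquad \dim B_2=2a-2 .
\end{equation}
Let $P^\circ=P\setminus(B_1\cup B_2)$, let $V^\circ\subset V\setminus\Ncal$ be its preimage, and let $X^\circ=X\cap P^\circ$.

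\begin{lemma}\label{lem:stab}
The points of $V^\circ$ have trivial stabiliser. The points lying over $B_2\setminus B_1$ have a stabiliser of order two. The complement of $V^\circ$ in $V$ has codimension at least $a-1$.
\end{lemma}
\begin{proof}
Let $(g,\la)$ fix a point $(v,z)$ with $\rk A\ge2$. Since $\la^2A=A$, we have $\la=\pm1$. Thus $g$ is orthogonal and $\det g=\la$. If $\rk A=3$, the $v_i$ span $Q$, so $g=1$ and $\la=1$. If $\rk A=2$, the $v_i$ span a nondegenerate plane, and $g$ is either the identity or the reflection in this plane. The reflection has $\la=-1$, and it fixes $(v,z)$ if and only if $z=0$. This proves the first two claims.

If $\rk A\le1$, the span of the $v_i$ has dimension at most one or is a degenerate plane. The first condition defines a subset of $Q^a$ of dimension $a+2$. Degenerate planes form a conic, so the second condition defines a subset of dimension $2a+1$. The codimensions are $2a-2$ and $a-1$. Finally, $\rk A\le2$ means that the $v_i$ do not span $Q$. Together with $z=0$, this has codimension $a-2+s\ge a-1$.
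\end{proof}

\begin{prop}\label{prop:geom}
The scheme $X$ is normal of pure dimension $d$, with smooth locus $X^\circ$ and canonical sheaf $\Ocal(-\iota)$. If $c=2a-1$, then $X=X^\circ$. If $c=2a-2$, then $X\setminus X^\circ$ consists of $\frac12\binom{2a-2}{a-1}$ points of type $\frac12(1,\dots,1)$.
\end{prop}
\begin{proof}
Condition (i) holds by Bertini's theorem on $V\setminus\Ncal$. Since $c\ge a+s$, it follows from \eqref{eq:dimB} that $X$ misses $B_1$. If $c=2a-1$, it also misses $B_2$. Lemmas \ref{lem:free} and \ref{lem:stab} apply to $X^\circ$.

Let $c=2a-2$. The morphism $\varphi$ maps $B_2$ bijectively onto the projective variety of symmetric matrices of rank at most two. This variety is the image of $\P^{a-1}\times\P^{a-1}$ under a morphism of degree two given by forms of bidegree $(1,1)$. So its degree is $\frac12\binom{2a-2}{a-1}$, and this is the number of points of $X\cap B_2$. By Lemma \ref{lem:stab} and the slice theorem, near such a point $X$ is the quotient of a smooth germ by an involution. The involution has an isolated fixed point, because stabilisers are trivial over $X^\circ$. Hence it acts as $-1$ in suitable coordinates.
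\end{proof}

We denote by $C_k=\frac1{k+1}\binom{2k}k$ the $k$-th Catalan number.

\begin{prop}\label{prop:degree}
We have $h^0(X,\Ocal(1))=s$ and $\Ocal(1)^d=2^{\,c-2a+1}C_{a-2}$.
\end{prop}
\begin{proof}
The space $R_1$ has basis $z_1,\dots,z_s$, so the first claim follows from Remark \ref{rmk:hilbert}. By the same remark and the Weyl integration formula for $\SO(3)$, the Hilbert series of $R$ is
$$H(t)=\frac{(1-t^2)^c}{(1-t)^{a+s}}\,I(t),\qquad I(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(1-\cos\theta)\,d\theta}{(1-2t\cos\theta+t^2)^a}.$$
Put $\varepsilon=1-t$ and $\theta=\varepsilon x$. We have $1-2t\cos\theta+t^2=\varepsilon^2+2t(1-\cos\theta)$, and $2\theta^2/\pi^2\le1-\cos\theta\le\theta^2/2$ on $[-\pi,\pi]$. Dominated convergence gives
$$\lim_{t\to1^-}\varepsilon^{2a-3}I(t)=\frac1{4\pi}\int_\R\frac{x^2\,dx}{(1+x^2)^a}=\frac1{4\pi}\,\mathrm B\!\left(\tfrac32,a-\tfrac32\right)=\frac{C_{a-2}}{2^{2a-1}},$$
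where $\mathrm B$ is Euler's beta function. Since $d+1=3a+s-c-3$, we get
$$\Ocal(1)^d=\lim_{t\to1^-}(1-t)^{d+1}H(t)=2^{\,c-2a+1}C_{a-2}.\qedhere$$
\end{proof}

\section{Cohomology}
Let $\widetilde X\to X$ be the blow-up of the singular points, so that $\widetilde X=X$ if $c=2a-1$. It is smooth, and its exceptional locus $E$ is a disjoint union of copies of $\P^{d-1}$.

\begin{thm}\label{thm:main}
Under the assumptions \eqref{eq:range}, the variety $X$ is irreducible, the group $\Cl X$ is freely generated by $\Ocal(1)$, and
$$\Tors H^3(\widetilde X,\Z)=\Z/2 .$$
If $X$ is smooth and $d\ge4$, then $H^3(X,\Z)=\Z/2$. In particular we have the following Fano varieties.
\begin{enumerate}
\item For $k\ge2$ and $(a,s,c)=(k+2,\,k+1,\,2k+3)$, the variety $X$ is smooth of dimension $2k$, with $-K_X=\Ocal(1)$, $h^0(-K_X)=k+1$ and $(-K_X)^{2k}=C_k$.
\item For $d\ge3$, $a=\lceil d/2\rceil+2$, $s=d-a+2$ and $c=2a-2$, the variety $X$ has dimension $d$ and only singularities of type $\frac12(1,\dots,1)$. We have $-K_X=\Ocal(1)$ if $d$ is odd and $-K_X=\Ocal(2)$ if $d$ is even.
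\end{enumerate}
\end{thm}

\begin{cor}
None of these varieties is stably rational. The manifolds in \textup{(1)} are not deformation equivalent to those of Remark \ref{rmk:OR}.
\end{cor}
\begin{proof}
The first claim follows from the stable birational invariance of $\Tors H^3$, see \cite{AM}. On a Fano manifold, $h^0(-K)=\chi(-K)$ is a deformation invariant. It equals $k+1$ in (1), while it is at least $2k+1$ for the $2k$-fold of Remark \ref{rmk:OR}.
\end{proof}

The theorem rests on a comparison between $X^\circ$ and the classifying space $B\Gamma$. Recall that a map is $n$-connected if it induces isomorphisms on $\pi_i$ for $i<n$ and a surjection on $\pi_n$. Such a map induces isomorphisms in homology and cohomology in degrees less than $n$.

We use the following case of the Lefschetz theorem of Goresky and MacPherson \cite[Part II, \S1.2]{GM}. \emph{Let $Y$ be a smooth connected variety, $f\colon Y\to\P^N$ a morphism with finite fibres, and $L\subset\P^N$ a general linear subspace of codimension $c$. Then the inclusion $f^{-1}(L)\to Y$ is $(\dim Y-c)$-connected.}

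\begin{lemma}\label{lem:conn}
The map $X^\circ\to B\Gamma$ which classifies the principal bundle of Lemma \ref{lem:free} is $d$-connected.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:stab} and by Lemma \ref{lem:free} with no equations, $V^\circ\to P^\circ$ is a principal $\Gamma$-bundle over a smooth connected variety of dimension $d+c$. The complement of an algebraic subset of codimension at least $a-1$ in an affine space has trivial homotopy groups in degrees $\le2a-4$. The homotopy fibre of $P^\circ\to B\Gamma$ is $V^\circ$, so this map is $(2a-3)$-connected. By the Lefschetz theorem applied to $\varphi|_{P^\circ}$, the inclusion $X^\circ\to P^\circ$ is $d$-connected. We conclude because $d\le2a-4$ by \eqref{eq:num}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $B\Gamma$ has the homotopy type of $B\SO(3,\R)\times\C\P^\infty$. It is simply connected, and by \cite{Br} we have
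$$H^*(B\Gamma,\Z)=\Z[h,\nu,p_1]/(2\nu),\qquad \deg h=2,\quad\deg\nu=3,\quad\deg p_1=4 .$$
The class $h$ pulls back to $c_1(\Ocal(1))$. Since $d\ge3$, Lemma \ref{lem:conn} shows that $X^\circ$ is connected and simply connected, and that
$$H^2(X^\circ,\Z)=\Z h,\qquad H_2(X^\circ,\Z)=\Z\oplus\Z/2 .$$
In particular $X$ is irreducible. By universal coefficients, $\Tors H^3(X^\circ,\Z)=\Z/2$. If $d\ge4$, the lemma gives $H^3(X^\circ,\Z)=\Z/2$.

Consider the Gysin sequence of $E\subset\widetilde X$ with integral coefficients,
$$H^0(E)\to H^2(\widetilde X)\to H^2(X^\circ)\to H^1(E)\to H^3(\widetilde X)\to H^3(X^\circ)\to H^2(E).$$
Here $H^1(E)=0$ and $H^2(E)$ is torsion free. Hence $H^3(\widetilde X)$ and $H^3(X^\circ)$ have the same torsion subgroup. The manifold $\widetilde X$ is simply connected because $X^\circ$ is, so $\Pic\widetilde X$ injects into $H^2(\widetilde X)$. The group $\Cl X=\Pic X^\circ$ is the quotient of $\Pic\widetilde X$ by the components of $E$. By the Gysin sequence it injects into $H^2(X^\circ)=\Z h$, and therefore it is freely generated by $\Ocal(1)$.

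The values in (1) and (2) satisfy \eqref{eq:range}. By \eqref{eq:num} we have $d=2k$ and $\iota=1$ in (1), and $\iota=d-2a+6$ in (2). The sheaf $\Ocal(2)$ is the pullback of the hyperplane bundle by the finite morphism $\varphi$, so it is ample. The remaining claims are Propositions \ref{prop:geom} and \ref{prop:degree}.
\end{proof}

\begin{rmk}
For $d=3$, part (2) gives a Fano threefold with ten points of type $\frac12(1,1,1)$, class group $\Z K_X$, and $(-K_X)^3=h^0(-K_X)=1$.
\end{rmk}

\section{The classification}
We return to the notation of \S2, where $r$, $m$, the weights and the degrees are arbitrary.

\begin{thm}\label{thm:class}
Assume that \textup{(i)} and \textup{(ii)} hold and that $X_W$ is a Fano manifold of positive dimension. Then $-K_{X_W}=\Ocal(1)$, the dimension of $X_W$ is $2(a-r)+2$, and one of the following holds:
\begin{enumerate}
\item $r=4$, $m=1$ and $\Pi(t)=(1-t)^{2a-1}$;
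\item $r=3$, $m=2$ and $\Pi(t)=(1-t^2)^{2a-1}/(1-t)^{a-1}$.
\end{enumerate}
\end{thm}

Together with Remark \ref{rmk:hilbert}, this gives the statement made in the introduction.

\begin{cor}
The anticanonical Hilbert series of $X_W$ is that of a manifold of Remark \ref{rmk:OR} or of Theorem \ref{thm:main}\,\textup{(1)}.
\end{cor}

For $\la\in\C^\times$ we set
$$s_\la=\#\{j\mid\la^{w_j}=1\},\qquad c_\la=\#\{i\mid\la^{d_i}=1\}.$$
Then $c_\la-s_\la$ is the order of $\Pi$ at $\la$, and
\begin{equation}\label{eq:sum}
\sum_\la s_\la=\sum_jw_j,\qquad\sum_\la c_\la=\sum_id_i .
\end{equation}
If $\la^m=1$, then $\la^{rm/2}=\pm1$. So we may define
$$\rho(\la)=\begin{cases}
r-2&\text{if }\la=1,\\
r&\text{if }\la\ne1,\ \la^m=1\text{ and }\la^{rm/2}=1,\\
r-1&\text{if }\la^m=1\text{ and }\la^{rm/2}=-1,\\
0&\text{if }\la^m\ne1.
\end{cases}$$

\begin{lemma}\label{lem:count}
Condition \textup{(ii)} implies $c_\la-s_\la\ge\sigma(\rho(\la))$ for all $\la\in\C^\times$.
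\end{lemma}
\begin{proof}
Write $\rho=\rho(\la)$. There is an element $\ga=(g,\la)\ne1$ of $\Gamma$ such that $g$ fixes pointwise a nondegenerate subspace $Q_0\subset Q$ of dimension $\rho$. Indeed, in the four cases above we may take for $g$ a product of two reflections in orthogonal vectors, the identity, a reflection, and any $g$ with $(g,\la)\in\Gamma$, respectively. Let $\C^{s_\la}\subset\C^s$ be the coordinate subspace fixed by $\la$. Then $\ga$ fixes pointwise
$$V_0=Q_0^a\oplus\C^{s_\la}.$$

The image $Z$ of $V_0$ in $\Spec S$ is the preimage under \eqref{eq:cover} of $\{\rk A\le\rho\}\times\C^{s_\la}$. For $\rho=r$ this holds because $V\to\Spec S$ is surjective. For $\rho<r$ it holds because every symmetric matrix of rank at most $\rho$ is the Gram matrix of vectors of $Q_0$, and \eqref{eq:cover} is bijective over such matrices. So $Z$ is a closed cone of dimension $\sigma(\rho)+s_\la$.

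Since $\ga$ multiplies $W_i$ by $\la^{d_i}$, all but $c_\la$ of the equations vanish identically on $Z$. If $c_\la<\dim Z$, the remaining ones have a common zero on $Z$ other than the vertex. This zero lifts to a point of $V_0\cap U_W$, which is fixed by $\ga$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The line bundle $\Ocal(1)$ is ample, so $\iota\ge1$ by Lemma \ref{lem:free}. By \eqref{eq:iota}, \eqref{eq:sum} and Lemma \ref{lem:count},
\begin{equation}\label{eq:bound}
1\le\iota=\frac{ram}2-\sum_\la(c_\la-s_\la)\le\frac{ram}2-\sum_\la\sigma(\rho(\la))=:\beta(r,m).
\end{equation}
We evaluate $\beta$, keeping in mind that $a\ge r+1$.

Let $r$ be even. Then $\la^m=1$ implies $\la^{rm/2}=1$, so
$$\beta(r,m)=\frac{ram}2-\sigma(r-2)-(m-1)\sigma(r).$$
This gives
$$\beta(r,1)=\frac{(r-2)(r-3)-(r-4)a}2,\qquad\beta(r,m+1)-\beta(r,m)=-\frac{r(a-r+1)}2\le-4 .$$
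We find $\beta(4,1)=1$, and $\beta(r,1)\le5-r<0$ for $r\ge6$.

Let $r$ be odd and write $m=2e$. For $\la^m=1$ we have $\la^{rm/2}=\la^e$, and each sign occurs $e$ times. So
$$\beta(r,2e)=rae-\sigma(r-2)-(e-1)\sigma(r)-e\,\sigma(r-1).$$
This gives
$$\beta(r,2)=(r-2)^2-(r-3)a,\qquad\beta(r,m+2)-\beta(r,m)=-(r-1)(a-r+1)\le-4 .$$
We find $\beta(3,2)=1$, and $\beta(r,2)\le7-2r<0$ for $r\ge5$.

Therefore $(r,m)$ is $(4,1)$ or $(3,2)$, and equality holds throughout \eqref{eq:bound}. This means that $\iota=1$ and that $\Pi$ has order $\sigma(\rho(\la))$ at every $\la\in\C^\times$. Since $\Pi(0)=1$, we get $\Pi(t)=(1-t)^{2a-1}$ in the first case and $\Pi(t)=(1-t)^a(1+t)^{2a-1}$ in the second. These are the expressions in the statement. Finally, the equality at $\la=1$ reads $c-s=\sigma(r-2)$, so
$$d=\sigma(r)-\sigma(r-2)-1=2(a-r)+2.\qedhere$$
\end{proof}

\begin{thebibliography}{AM}
\bibitem[AM]{AM} M.~Artin, D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.
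\bibitem[Br]{Br} E.~H.~Brown, Jr., \emph{The cohomology of $BSO_n$ and $BO_n$ with integer coefficients}, Proc. Amer. Math. Soc. \textbf{85} (1982), 283--288.
\bibitem[CN]{CN} A.~Chiodo, J.~Nagel, \emph{The hybrid Landau--Ginzburg models of Calabi--Yau complete intersections}, arXiv preprint, 2015.
\bibitem[CR]{CR} A.~Chiodo, Y.~Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. \textbf{227} (2011), 2157--2188.
\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[HR]{HR} M.~Hochster, J.~L.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.
\bibitem[HK]{HK} K.~Hori, J.~Knapp, \emph{Linear sigma models with strongly coupled phases -- one parameter models}, J. High Energy Phys. (2013), no.~11, 070.
\bibitem[HT]{HT} S.~Hosono, H.~Takagi, \emph{Geometry of symmetric determinantal loci}, arXiv preprint, 2015.
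\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Comments on Fano varieties with torsion in $H^3(X,\Z)$ by J.~C.~Ottem and J.~V.~Rennemo}, arXiv:2311.05399.
\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.
\bibitem[OR]{OR} J.~C.~Ottem, J.~V.~Rennemo, \emph{Fano varieties with torsion in the third cohomology group}, with an appendix by J.~Koll\'ar, arXiv:2309.10793.
\bibitem[We]{We} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\end{thebibliography}

\end{document}
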